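\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,algorithm}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\mathsf{span}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Greedy}{\textnormal{\textsc{Greedy}}}
\newcommand{\MkGreedy}{\textnormal{\textsc{Marking-Greedy}}}

\begin{document}

\title{Online Matroid Intersection:\\ A Short Proof That Half Can Be Beaten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Online Matroid Intersection: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
The elements of two matroids on a common ground set arrive in uniformly random
order. An online algorithm must pick or reject each one on arrival, keeping the
picked set independent in both matroids. Guruganesh and Singla showed that a
randomized algorithm can be $(\frac12+\delta)$-competitive, with
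$\delta>10^{-4}$. We give a short, self-contained proof of their theorem, with
$\delta>\frac1{250}$. We use their algorithm, but end its first phase at a
random time. This removes the need for their Hastiness Lemma. Their Sampling
Lemma, the longest part of the original proof, becomes an induction with two
cases.
\keywords{online algorithms \and matroid intersection \and random arrival
\and competitive analysis}
\end{abstract}

\section{Introduction}

An instance of \emph{online matroid intersection} in the random arrival model
(OMI) is a pair of matroids $\M_1,\M_2$ on a ground set $E$ of $m$ elements.
The elements are revealed in uniformly random order. Each must be picked or
rejected for good when it appears, and the picked set has to stay independent
in both matroids. The algorithm is told $m$ and may query the independence of
sets of revealed elements. It is \emph{$c$-competitive} if, on every instance,
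the expected number of picked elements is at least $c$ times the size of a
largest common independent set. The algorithm \Greedy, which takes every
element that fits, is $\frac12$-competitive. Guruganesh and Singla~\cite{GS}
proved that one can do better. We reprove their main theorem with a larger
constant.

\begin{theorem}\label{thm:main}
OMI has a randomized $(\frac12+\delta)$-competitive algorithm with
$\delta=\frac{5}{1152}>\frac1{250}$. The algorithm makes at most $4m$
independence queries.
\end{theorem}

Online bipartite matching with random edge arrivals is the special case of two
partition matroids. Our proof also gives a better constant in the linear-time
offline result of~\cite{GS}.

\begin{corollary}\label{cor:offline}
Offline matroid intersection has a randomized algorithm that makes $O(m)$
independence queries and is a $(2-\sqrt2)$-approximation in expectation.
\end{corollary}

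\subsection{Comparison to Previous Work}

The closest work is~\cite{GS}, which contains the only earlier proof for
general matroids that we know. It tosses a coin between \Greedy\ and a
two-phase algorithm called \MkGreedy. The analysis has four parts:
\begin{enumerate}
\item a reduction to instances on which \Greedy\ has ratio at most
$\frac12+\epsilon$;
\item a \emph{Hastiness Lemma} for such instances, proved using a map between
permutations;
\item a construction of two large disjoint subsets of the optimum, one for
each matroid;
\item a \emph{Sampling Lemma}, proved by introducing an auxiliary algorithm,
showing that it is equivalent to \Greedy, maintaining a three-part invariant
under a set of update rules, and then running an induction.
\end{enumerate}

We take from~\cite{GS} the coin toss, \MkGreedy\ and its feasibility argument,
and the statement of the Sampling Lemma. Our proof of that lemma extends the
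short induction that they give for bipartite graphs. The bipartite versions of
both named lemmas go back to Konrad, Magniez, and Mathieu~\cite{KMM}. The
marking probability $\sqrt2-1$ and the ratio $2-\sqrt2$ come from Konrad's
two-pass streaming algorithm for bipartite matching~\cite{Konrad}. What is new
here is the way the four parts are replaced. We do not treat the extensions
in~\cite{GS} to general graphs or to more than two matroids.

\subsection{Our Techniques}

Run \Greedy\ on a prefix of the input to get a set $T$. Call an element of the
optimum \emph{free} if it has not yet arrived and could be added to $T$. Free
elements help \Greedy\ and hurt \MkGreedy. We bound both effects linearly in
the expected number of free elements, and weight the coin toss so that they
cancel.

We choose the length of the prefix at random. The number of free elements is
then an average over time steps, and at each step it determines the chance that
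\Greedy\ picks an optimal element. This observation replaces parts~1 and~2, and
it is the main use of the random order.

Parts~3 and~4 both reduce to one fact: contracting one element in one matroid
lowers the optimum by at most one. For part~3 we contract all of $T$. For
part~4 we expose a single coin and contract according to its outcome. What
remains is a smaller instance of the same lemma, so there is no auxiliary
algorithm or invariant to maintain.

\subsection{Further Related Work}

Under adversarial arrivals half cannot be beaten, even for bipartite
matching~\cite{GKMSW}. For matching with random edge arrivals, Feng, Li, and
Yang~\cite{FLY} recently obtained the much better ratios $0.5445$ in general
graphs and $0.5535$ in bipartite graphs. They also track the free optimal edges
over time. Their results are for graphs, and their analysis works with
individual vertices. In random-order streams, where decisions can be revoked,
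Huang and Sellier~\cite{HS} approximate matroid intersection within
$\frac23-\epsilon$. Offline, Terao~\cite{Terao} obtains $\frac23-\epsilon$ with
$O(m/\epsilon+r\log r)$ queries, where $r$ is the size of the optimum.

\section{Warmup: Online Bipartite Matching}

This section is only motivation, and nothing later depends on it.

Take a matching $T$ in a bipartite graph and drop each of its edges with
probability $p$. Then greedily match the released left endpoints to right
vertices that $T$ does not cover, and do the same with the sides exchanged.
Consider the first of these two runs. Let $\nu$ be the size of a maximum
matching between all left endpoints of $T$ and the uncovered right vertices.

The argument of~\cite{GS} takes the first edge $xy$ of this subgraph and looks
at the coin of the $T$-edge at $x$. With probability $1-p$ that edge is kept.
We delete $x$, and $\nu$ falls by at most one. With probability $p$ it is
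dropped and $xy$ is picked. We delete $x$ and $y$, and $\nu$ falls by at most
two. Each step gains $p$ and costs at most $1+p$ in expectation, so the run
picks at least $\frac{p}{1+p}\,\nu$ edges in expectation.

In a matroid, the first element $e$ depends on a whole circuit of $T+e$, and so
on many coins. It turns out to be enough to look at one element $t\in T$ of
that circuit. If $t$ is kept we contract $t$, and $e$ waits for its turn in the
smaller instance. If $t$ is dropped we pick $e$ and contract it.

\section{Online Matroid Intersection}

\subsection{Definitions and Notation}

Fix a largest common independent set $\OPT$. We write $X+e$ and $X-e$ for
$X\cup\{e\}$ and $X\setminus\{e\}$, and $\cl_i$ for the span in $\M_i$.

All our matroids have ground set $E$, and contracted elements stay as loops.
Thus $\M/X$ has rank function $Y\mapsto\rank_\M(X\cup Y)-\rank_\M(X)$. We use
the following standard properties (see~\cite{Oxley}).
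\begin{itemize}
\item The loops of $\M/X$ are the elements of $\cl_\M(X)$, and
$(\M/X)/Y=\M/(X\cup Y)$.
\item If $X$ is independent in $\M$, then $Y$ is independent in $\M/X$ exactly
when $X\cap Y=\emptyset$ and $X\cup Y$ is independent in $\M$.
\item If $X\subseteq\cl_\M(T)$, then every set independent in $\M/T$ is
independent in $\M/X$. This is submodularity of the rank.
\end{itemize}

Let $L$ be a sequence of distinct elements, which we also treat as a set.
$\Greedy(\M,\M',L)$ is the set built by scanning $L$ and adding each element
that keeps the set independent in both $\M$ and $\M'$. We write
$\nu(\M,\M',L)$ for the largest size of a subset of $L$ that is independent in
both.

\begin{fact}\label{fact:contract}
$\nu(\M/X,\M',L)\ge\nu(\M,\M',L)-|X|$, and likewise for contraction in $\M'$.
\end{fact}
\begin{proof}
Let $I$ attain $\nu(\M,\M',L)$. Its rank in $\M/X$ is
$\rank_\M(X\cup I)-\rank_\M(X)\ge|I|-|X|$, and all its subsets are independent
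in $\M'$. \qed
\end{proof}

\subsection{A Substitute for the Hastiness Property}

For $0\le j\le m$, let $T_j$ be the solution of \Greedy\ after $j$ arrivals.
Let $F_j$ be the set of \emph{free} elements at that time: the elements of
$\OPT$ that have not arrived and lie outside $\cl_1(T_j)\cup\cl_2(T_j)$.

\begin{lemma}\label{lem:greedy}
$\displaystyle \E|T_m|\ \ge\ \frac12|\OPT|+\frac1{2m}\sum_{j=0}^{m-1}\E|F_j|$.
\end{lemma}
\begin{proof}
Since $T_m$ is maximal, every element of $\OPT$ lies in $\cl_1(T_m)$ or
$\cl_2(T_m)$, and those of $T_m\cap\OPT$ lie in both. Each span has rank
$|T_m|$, so it contains at most $|T_m|$ elements of $\OPT$. Hence
\[ 2|T_m|\ \ge\ |\OPT|+|T_m\cap\OPT|. \]
Given the first $j$ arrivals, the next one is uniform among the remaining $m-j$
elements. It joins $T_m\cap\OPT$ exactly when it belongs to $F_j$. Therefore
$\E|T_m\cap\OPT|=\sum_{j=0}^{m-1}\E|F_j|/(m-j)$, and $m-j\le m$. \qed
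\end{proof}

\subsection{Beating Half for Online Matroid Intersection}

Our algorithm runs \Greedy\ with probability $\frac78$ and \MkGreedy\ with
probability $\frac18$. Set $p=\sqrt2-1$ and $k=\lceil m/6\rceil$.

\begin{algorithm}[ht]
\caption{\MkGreedy}
Draw $K$ uniformly from $\{0,1,\dots,k-1\}$.

\smallskip
\textbf{Phase (a).} Simulate \Greedy\ on the first $K$ elements, building
$T=T_K$. When an element enters $T$, toss a fresh coin. With probability $1-p$
pick the element, and otherwise reject (``mark'') it. Let $S\subseteq T$ be the
picked set.

\smallskip
\textbf{Phase (b).} Let $L$ be the sequence of remaining arrivals, and let
$L_i$ be its subsequence of elements in $\cl_i(T)$. As the elements arrive, run
\[ N_1=\Greedy(\M_1/S,\ \M_2/T,\ L_1),\qquad
   N_2=\Greedy(\M_1/T,\ \M_2/S,\ L_2) \]
side by side, and pick every element that either run accepts.

\smallskip
\textbf{Output} $S\cup N_1\cup N_2$.
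\end{algorithm}

The next two lemmas hold for any fixed common independent set $T$ and any fixed
sequence $L$. The only randomness in them is the choice of $S$.

\begin{lemma}\label{lem:feasible}
The sets $S,N_1,N_2$ are disjoint, and their union is independent in both
matroids.
\end{lemma}
\begin{proof}
Since $N_1$ is independent in $\M_1/S$, the set $X=S\cup N_1$ is a disjoint
union and is independent in $\M_1$. It lies in $\cl_1(T)$. The set $N_2$ is
independent in $\M_1/T$, and hence in $\M_1/X$. So $N_2$ is disjoint from $X$,
and $X\cup N_2$ is independent in $\M_1$. The case of $\M_2$ is symmetric. \qed
\end{proof}

\begin{lemma}\label{lem:marking}
Let $J=\OPT\cap(L_1\cup L_2)$. Then
$\E_S|S\cup N_1\cup N_2|\ge(2-\sqrt2)\,|J|$.
\end{lemma}

The proof uses the following lemma, which we prove in
Section~\ref{sec:sampling}.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $\M,\M'$ be matroids on $E$, let $T$ be independent in $\M$, and let $L$ be
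a sequence of distinct elements of $\cl_\M(T)$. Form $S$ by dropping each
element of $T$ independently with probability $p\in(0,1)$. Then
\[ \E_S\,|\Greedy(\M/S,\M',L)|\ \ge\ \frac{p}{1+p}\,\nu(\M,\M',L). \]
\end{lemma}

\begin{proof}[of Lemma~\ref{lem:marking}]
The set $J$ is independent in both matroids, so Fact~\ref{fact:contract} gives
$\nu(\M_1,\M_2/T,J)\ge|J|-|T|$. The elements of $J\setminus L_1$ lie in
$\cl_2(T)$, so they are loops of $\M_2/T$. It follows that
$\nu(\M_1,\M_2/T,L_1)\ge|J|-|T|$. The Sampling Lemma with $\M=\M_1$ and
$\M'=\M_2/T$ now gives $\E_S|N_1|\ge\frac{p}{1+p}(|J|-|T|)$. The same bound
holds for $N_2$ by symmetry. By disjointness,
\[ \E_S|S\cup N_1\cup N_2|\ \ge\ (1-p)|T|+\frac{2p}{1+p}\,(|J|-|T|). \]
For $p=\sqrt2-1$ both coefficients equal $2-\sqrt2$, so $|T|$ cancels. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The picked set only grows, so Lemma~\ref{lem:feasible} shows that it is
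feasible at all times. Let
\[ z=\E|F_K|=\frac1k\sum_{j=0}^{k-1}\E|F_j|. \]
Since $k\ge m/6$, Lemma~\ref{lem:greedy} shows that the expected output size of
\Greedy\ is at least $\frac12|\OPT|+\frac{z}{12}$.

In \MkGreedy, a given element arrives in Phase~(a) with probability
$\E[K]/m=\frac{k-1}{2m}<\frac1{12}$. An element of $\OPT$ that arrives in
Phase~(b) belongs to $J$ or to $F_K$. Hence $\E|J|\ge\frac{11}{12}|\OPT|-z$.
Conditioning on $K$ and the arrival order fixes $T$ and $L$ and leaves the
coins independent, so Lemma~\ref{lem:marking} applies. As
$2-\sqrt2>\frac7{12}$, the expected output size of \MkGreedy\ is at least
$\frac7{12}\,\E|J|$.

The expected output size of the whole algorithm is therefore at least
\[ \frac78\left(\frac12|\OPT|+\frac z{12}\right)
  +\frac18\cdot\frac7{12}\left(\frac{11}{12}|\OPT|-z\right)
  =\left(\frac12+\frac5{1152}\right)|\OPT|. \]

Finally, \Greedy\ and Phase~(a) use two queries per element. In Phase~(b), two
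queries decide which spans of $T$ contain the element. It is rejected at once
unless it lies in exactly one of them, and then two more queries suffice. Every
query involves only elements that have arrived. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:offline}]
Let $T$ be the output of \Greedy\ on all of $E$. Sample $S$ from $T$, and run
Phase~(b) with $L$ a second scan of $E$. Since $T$ is maximal, $J=\OPT$. Now
apply Lemmas~\ref{lem:feasible} and~\ref{lem:marking}. \qed
\end{proof}

\section{Sampling Lemma}\label{sec:sampling}

\begin{proof}[of Lemma~\ref{lem:sampling}]
We use induction on $|T|$, over all choices of $\M$, $\M'$ and $L$. Write
$\alpha=\frac p{1+p}$ and $\nu=\nu(\M,\M',L)$. Delete from $L$ every loop of
$\M$ or $\M'$, which changes neither side of the inequality. If $L$ is now
empty, both sides are zero. This covers the case $T=\emptyset$, where
$\cl_\M(T)$ consists of loops.

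Otherwise let $e$ be the first element of $L$. Using elements of $T$, extend
$\{e\}$ to a basis of $\cl_\M(T)$. This basis has the form $T'+e$, where
$T'=T-t$ for some $t\in T$ and $e\notin T'$. Both $T'+t$ and $T'+e$ are bases
of $\cl_\M(T)$. So in each of $\M/t$ and $\M/e$, the set $T'$ is independent
and spans $L$. The set $S'=S-t$ drops each element of $T'$ independently with
probability $p$, whatever the coin of $t$ shows. We condition on that coin.

\smallskip\noindent
\emph{Case 1: $t$ is kept (probability $1-p$).}
The output is $\Greedy((\M/t)/S',\,\M',\,L)$. By induction and
Fact~\ref{fact:contract}, its expected size is at least
\[ \alpha\,\nu(\M/t,\M',L)\ \ge\ \alpha(\nu-1). \]

\noindent
\emph{Case 2: $t$ is dropped (probability $p$).}
Now $S=S'\subseteq T'$, so $e$ is not a loop of $\M/S$. It is not a loop of
$\M'$ either, so \Greedy\ picks it. The rest of the output is
$\Greedy((\M/e)/S',\,\M'/e,\,L)$, a run in which $e$ is a loop and is skipped.
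By induction and two uses of Fact~\ref{fact:contract}, the expected size of the
output is at least
\[ 1+\alpha\,\nu(\M/e,\M'/e,L)\ \ge\ 1+\alpha(\nu-2). \]

Averaging the two cases gives
\[ (1-p)\,\alpha(\nu-1)+p\,\bigl(1+\alpha(\nu-2)\bigr)
   =\alpha\nu+p-\alpha(1+p)=\alpha\nu, \]
which completes the induction. \qed
\end{proof}

\end{document}
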